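\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
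\newcommand{\Sout}{\Sigma_{\mathrm{out}}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[The Fermionic Signature Operator in pp-Waves]{The Fermionic Signature Operator and Hadamard States in pp-Waves and in Perturbed Plane Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the fermionic signature operator of a massive Dirac field in a gravitational and electromagnetic pp-wave whose profile grows at most quadratically in the transverse directions, and we prove that the fermionic projector state is a Hadamard state. The growth exponent is optimal. The Hadamard property persists if a plane electromagnetic wave is perturbed by a potential of arbitrary size which decays in time together with its time derivatives. No finite number of derivatives suffices here. In particular, the strong mass oscillation property does not imply the Hadamard property.
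\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A pure quasi-free state of the Dirac field is obtained by dividing the one-particle Hilbert space into two orthogonal subspaces, one for particles and one for anti-particles. In a static background, the sign of the frequency provides this splitting. Once the external fields depend on time, two questions arise. Is there still a preferred splitting? If so, does it satisfy the \emph{Hadamard condition}, which prescribes the singularities of the two-point distribution and makes it possible to form Wick products?

We study these questions for waves which travel with the speed of light and are never switched off. Examples are a beam of finite width, a gravitational wave, or a plane electromagnetic wave on which a further strong field without any symmetry is superimposed.

Let us review what is known. Finster and Reintjes \cite{finite,infinite} introduced the \emph{fermionic signature operator}~$\Sig_m$, whose negative spectral subspace defines the \emph{fermionic projector (FP) state}. In infinite lifetime, their construction requires the \emph{strong mass oscillation property}. This property can fail \cite{dragomurro}, and in finite lifetime the FP state need not be Hadamard \cite{fewsterlang}. Black hole geometries are treated in \cite{sigbh,krpoun}. For time-dependent potentials in Minkowski space there are two results.
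\begin{itemize}
\item Finster, Murro and R\"oken \cite[Theorems~1.2 and~1.3]{hadamard} prove the Hadamard property for a potential~$\B$ which decays like~$|t|^{-2-\varepsilon}$ in~$C^2$, has integrable time derivatives of all orders, and is small in the sense that $\int\|\B(t)\|_\infty\,dt<\sqrt2-1$. A smallness assumption is also made in the recent account \cite{intro}.
\item Finster and Reintjes \cite{planewave} prove it for a plane electromagnetic wave~$A(t+x)$, using Volkov's explicit solutions \cite{volkov}.
\end{itemize}
In \cite[Section~10]{planewave}, two extensions are proposed as open problems: to pp-waves, and to plane waves with an additional potential which decays and is not too large. The introduction of that paper also conjectures that the FP state is Hadamard whenever space-time is sufficiently smooth at its ends.

Two other lines of work are related. Quantization on null surfaces goes back to \cite{kogut} in flat space and to \cite{gibbons,garriga} in plane gravitational waves, where the modes are explicit. G\'erard and Stoskopf \cite{stoskopf} prove that the \emph{in} and \emph{out} states of a Dirac field are Hadamard if the background is asymptotically static. Our backgrounds are in general neither explicitly solvable nor asymptotically static.

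The present paper solves both problems from \cite{planewave}, the second one without any smallness assumption. After the preliminaries (Section~\ref{secprelim}), we consider the metric
\[ g=ds\,dl+H(s,y)\,ds^2-|dy|^2\,,\qquad y\in\R^2\,, \]
together with an electromagnetic potential depending on~$s$ and~$y$ (Section~\ref{secpp}). The profile~$H$ may grow quadratically in~$y$, and nothing is assumed as~$s\to\pm\infty$. The solution space can be described by data on a null surface (Section~\ref{secnull}). This also gives a Hilbert space when~$g$ is not globally hyperbolic, as happens for plane gravitational waves \cite{penrose}. We show that the strong mass oscillation property holds and that~$\Sig_m$ is the sign of the momentum~$u=i\partial_l$ (Theorem~\ref{thmsig}), and we prove that the FP state is Hadamard (Theorem~\ref{thmH}). The main theorem of \cite{planewave} is the case~$H=0$, $A=A(s)$.

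Section~\ref{secpert} treats perturbations. In a globally hyperbolic pp-wave, the metric and the potential may be changed arbitrarily between two Cauchy surfaces (Theorem~\ref{thmcompact}). To any plane electromagnetic wave one may add a decaying potential of any size (Theorem~\ref{thmdecay}). If the wave is bounded with all its derivatives, the only condition is
\beq\label{Bintro}
\int_{-\infty}^\infty\|\partial_t^p\B(t)\|_\infty\,dt<\infty\qquad\text{for all } p\ge0\,.
\eeq
This is new even without the wave, since it removes both the smallness and the pointwise decay assumed in \cite{hadamard}.

Two examples mark the limits of these results (Section~\ref{secex}). The strong mass oscillation property can fail if~$H$ grows with any power larger than two (Theorem~\ref{thmgrowth}). The Hadamard property can fail if~\eqref{Bintro} is imposed for finitely many~$p$ only, however small and rapidly decaying these derivatives are (Theorem~\ref{thmcounter}).

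\section{Preliminaries}\label{secprelim}
We use the conventions of \cite{infinite,planewave}. Let~$(\M,g)$ be a four-dimensional globally hyperbolic spin manifold of signature~$(+,-,-,-)$ with spin scalar product~$\Sl.|.\Sr$. Let $\Dir=i\gamma^j\nabla_j+\B$, where~$\B$ is smooth and symmetric. We fix a smooth temporal function~$t$ with range~$\R$ whose level sets~$\N_t$ are Cauchy surfaces \cite{bernal}. With~$\nu$ the future unit normal, set
\[ (\psi|\phi)_t=2\pi\int_{\N_t}\Sl\psi|\gamma(\nu)\phi\Sr\,d\mu_{\N_t}\,,\qquad
\bra\psi|\phi\ket=\int_\M\Sl\psi|\phi\Sr\,d\mu\,. \]
On smooth, spatially compact solutions of~$(\Dir-m)\psi=0$ with~$m>0$, the first product does not depend on~$t$. The completion~$(\H_m,(.|.))$ consists of locally square integrable weak solutions. The advanced and retarded Green's operators define $k_m=(s_m^\vee-s_m^\wedge)/(2\pi i)$. This operator maps the test spinors onto a dense subspace of~$\H_m$, and
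\beq\label{dual}
(\psi|k_mf)=\bra\psi|f\ket\qquad\text{for }\psi\in\H_m,\ f\in C_0^\infty\,.
\eeq

Let~$I$ be a bounded open interval with~$\overline I\subset(0,\infty)$, and let~$\H=\int_I^\oplus\H_m\,dm$. The dense subspace~$\H^\infty$ consists of the smooth families of solutions which are spatially compact and compactly supported in~$m$. We write $(T\psi)_m=m\psi_m$ and $\p\psi=\int_I\psi_m\,dm$. Since our backgrounds may grow arbitrarily fast in time, we define
\beq\label{improper}
\bra\p\psi|\p\phi\ket:=\lim_{t_1\to-\infty,\ t_2\to\infty}\int_{\{t_1<t<t_2\}}\Sl\p\psi|\p\phi\Sr\,d\mu\,.
\eeq
This is the Lebesgue integral whenever the latter exists.

\begin{Def}
The operator~$\Dir$ has the {\bf strong mass oscillation property} in~$I$ if there is~$c>0$ such that, for all~$\psi,\phi\in\H^\infty$, the limit~\eqref{improper} exists and
\beq\label{smop}
|\bra\p\psi|\p\phi\ket|\le c\int_I\|\psi_m\|\,\|\phi_m\|\,dm\,.
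\eeq
\end{Def}
\noindent The {\bf fermionic signature operators} \cite[Section~4]{infinite} are the uniformly bounded operators~$\Sig_m$ for which $(\psi_m|\Sig_m\phi_m)$ is continuous in~$m$ and
\beq\label{Sdef}
\bra\p\psi|\p\phi\ket=\int_I(\psi_m|\Sig_m\phi_m)\,dm\qquad\text{for all }\psi,\phi\in\H^\infty\,.
\eeq
We always verify~\eqref{Sdef} directly; it implies~\eqref{smop}. The {\bf fermionic projector} is $P=-1_{(-\infty,0)}(\Sig_m)\,k_m$. Its kernel~$\mathcal P$ is, up to sign, the two-point distribution of a pure quasi-free state \cite[Theorem~1.4]{hadamard}, the FP state.

In local coordinates we write $f_\xi(p)=f(p)\,e^{-i\xi\cdot p}$. The wave front set of~$\psi$ is defined by the decay of~$\bra\psi|f_\xi\ket$, so that~$e^{-i\xi\cdot p}$ has momentum~$\xi$. Let~$\Cone^+$ and~$\Cone^-$ be the sets of nonzero future and past directed null covectors. We need two standard facts \cite{dencker,sahlmann,islam}. First, the wave front set of a solution lies in~$\Cone^+\cup\Cone^-$ and is invariant under the null geodesic flow. Second,
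\[ \WF(k_m)=\big\{(p,\xi;q,-\xi')\;\big|\;(p,\xi)\sim(q,\xi')\big\}\,, \]
where~$\sim$ means that the two covectors are null and lie on the same orbit of this flow. The FP state is {\bf Hadamard} if $\WF(\mathcal P)$ is the part of~$\WF(k_m)$ on which~$\xi\in\Cone^-$.

\begin{Def}
A self-adjoint involution~$\Sigma$ of~$\H_m$ is a {\bf Hadamard splitting} if~$\Sigma\psi=\pm\psi$ implies~$\WF(\psi)\subset\Cone^\pm$.
\end{Def}

The following criterion is an adaptation of an argument in \cite{svw}.
\begin{Lemma}\label{lemmacrit}
Let~$\Sigma$ be a Hadamard splitting and~$P^\pm=(1\pm\Sigma)/2$. Then the wave front set of the kernel of~$P^\pm k_m$ is the part of~$\WF(k_m)$ on which~$\xi\in\Cone^\pm$.
\end{Lemma}
\begin{proof}
Let~$\Gamma$ be a closed cone such that~$\supp f\times\Gamma$ does not meet~$\Cone^\pm$. For each~$\psi\in\H_m$, the function $(\psi|P^\pm k_mf_\xi)=\bra P^\pm\psi|f_\xi\ket$ decays rapidly in~$\Gamma$. By the uniform boundedness principle, so does~$\|P^\pm k_mf_\xi\|$. The localized Fourier transform of the kernel at~$(\xi,-\xi')$ is $(P^\pm k_mf_\xi|P^\pm k_mf'_{\xi'})$, and each factor is polynomially bounded. By the Schwarz inequality, the wave front set lies in $(\Cone^\pm\cup0)\times(\Cone^\mp\cup0)$. For the two signs, these sets meet only in the zero section. Since the two kernels add up to~$k_m$, the claim follows.
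\end{proof}

\section{The Dirac Equation in a pp-Wave and its Solution}\label{secpp}
A \emph{pp-wave} is $\M=\R^4$, with coordinates~$(s,l,y)$ and $y=(y_2,y_3)$, endowed with the metric and the electromagnetic potential
\beq\label{pp}
g=ds\,dl+H(s,y)\,ds^2-|dy|^2\,,\qquad A=A_s(s,y)\,ds+\sum_{j=2,3}A_j(s,y)\,dy_j\,.
\eeq
The coefficients are real and smooth, $\partial_l$ is future directed, and~$\B=\gamma(A)$. No field equations are imposed. Our growth assumption is that, for every compact interval~$J$ and all~$p\ge0$, the functions
\beq\label{growth}
\partial_s^p\partial_y^\alpha H,\ \ \partial_s^p\partial_y^\alpha A_s\quad(|\alpha|\ge2)\qquad\text{and}\qquad\partial_s^p\partial_y^\alpha A_j\quad(|\alpha|\ge1)
\eeq
are bounded on~$J\times\R^2$. This includes all plane electromagnetic waves ($H=A_s=0$, $A_j=A_j(s)$, with $s=t+x$ and $l=t-x$) and all plane gravitational waves ($H$ quadratic in~$y$). If~$H$ grows with a power smaller than two, then~$\M$ is globally hyperbolic \cite{flores}. We do not assume this.

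We use the orthonormal coframe given by $e^0+e^1=ds$, $e^0-e^1=dl+H\,ds$ and $e^j=dy_j$. As in \cite{planewave}, set $N_\pm=(\gamma^0\pm\gamma^1)/2$ and $\Pi_-=N_-N_+$. Then $N_\pm^2=0$, $\{N_+,N_-\}=1$ and $N_+=\gamma(\partial_l)=\gamma(ds)/2$. The spin connection is a multiple of $ds\otimes N_+\gamma^j\partial_jH$ and therefore drops out of~$\Dir$. With
\[ u=i\partial_l\,,\qquad V=uH-A_s\,,\qquad Q=\sum_{j=2,3}\gamma^j(i\partial_j+A_j)\,, \]
we obtain
\beq\label{Dirac}
\Dir=2N_+(i\partial_s-V)+2N_-u+Q\,,\qquad d\mu=\tfrac12\,ds\,dl\,dy\,.
\eeq
The operator~$Q$ anti-commutes with~$N_\pm$. For fixed~$s$, it is essentially skew-adjoint on~$C_0^\infty(\R^2)$ \cite{chernoff}. Hence $Z:=Q-m$ is normal, and $Z^*Z=Q^*Q+m^2$.

We describe a spinor~$\psi$ by $\chi=\Pi_-\psi$ and $\eta=N_-\psi$. Both take values in the range~$\mathbb S\simeq\C^2$ of the orthogonal projection~$\Pi_-$. In terms of the standard scalar product~$\la.,.\ra$,
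\beq\label{spin}
\begin{gathered}
\Sl\psi|f\Sr=\la\chi,N_-f\ra+\la\eta,\Pi_-f\ra\,,\\
\Sl\psi|N_+\psi\Sr=|\chi|^2,\qquad\Sl\psi|N_-\psi\Sr=|\eta|^2,\qquad|\Sl\psi|\gamma^j\psi\Sr|\le2|\chi||\eta|\quad(j=2,3)\,.
\end{gathered}
\eeq
Multiplying~$(\Dir-m)\psi=f$ by~$N_-$ and by~$\Pi_-$ gives the formally symmetric system
\beq\label{system}
\Lop\begin{pmatrix}\chi\\ \eta\end{pmatrix}=\begin{pmatrix}N_-f\\ \Pi_-f\end{pmatrix},\qquad
\Lop:=\begin{pmatrix}2(i\partial_s-V)&Z^*\\ Z&2u\end{pmatrix}.
\eeq
Eliminating~$\eta$, we find
\beq\label{elim}
4u\,(i\partial_s-V)\chi-Z^*Z\chi=2uN_-f-Z^*\Pi_-f\,.
\eeq
A hat denotes the unitary Fourier transform in~$l$, after which~$u$ is a real parameter. For~$u\ne0$, equation~\eqref{elim} is a Schr\"odinger equation on~$L^2(\R^2,\mathbb S)$ with Hamiltonian
\[ h_u(s)+\frac{m^2}{4u}\,,\qquad h_u(s):=\frac{Q^*Q}{4u}+V\,. \]
The next lemma is of a familiar type; see for example \cite{maspero}.

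\begin{Lemma}\label{lemmaprop}
Assume~\eqref{growth}. For~$u\ne0$, the equation $i\partial_s\chi=h_u(s)\chi$ has a unitary propagator~$U_u(s,s')$. It is strongly continuous in~$(u,s,s')$ and preserves the Schwartz space, with locally uniform bounds. Every weak solution in $L^2_{\rm loc}(ds;L^2(\R^2))$ is of the form~$U_u(s,0)\chi_0$.
\end{Lemma}
\begin{proof}
We have $h_u=-\Delta/(4u)+b\cdot\nabla+c$. All $y$-derivatives of~$b$ of positive order are bounded, and those of~$c$ grow at most linearly. Hence $[y^\alpha\partial_y^\beta,h_u]$ is a sum of terms $y^{\alpha'}\partial_y^{\beta'}$ with bounded coefficients and $|\alpha'|+|\beta'|\le|\alpha|+|\beta|$. Let $\Lambda=1-\Delta+|y|^2$, and let~$X^n$ be the domain of~$\Lambda^n$. It follows that $h_u:X^{n+1}\to X^n$ and $[\Lambda^n,h_u]:X^n\to L^2$ are bounded, locally uniformly in~$(u,s)$.

The bounded operators $h^\varepsilon=(1+\varepsilon\Lambda)^{-1}h_u(1+\varepsilon\Lambda)^{-1}$ satisfy the same commutator bounds, uniformly in~$\varepsilon$. By Gr\"onwall's inequality, their unitary propagators are uniformly bounded on each~$X^n$. Moreover, $h^\varepsilon-h_u=O(\varepsilon)$ as a map~$X^2\to L^2$. By Duhamel's formula and interpolation, the propagators converge on Schwartz functions in every~$X^n$. The limit is~$U_u$, and Duhamel's formula gives its continuity in~$u$. The last claim follows by testing a weak solution with $\theta(s)\,U_u(s,0)\varphi$, where~$\theta\in C_0^\infty(\R)$ and~$\varphi$ is a Schwartz function.
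\end{proof}
\noindent The mass enters only through a phase. The propagator of~\eqref{elim} is
\beq\label{phase}
U^m_u(s,s')=e^{-im^2(s-s')/(4u)}\,U_u(s,s')\,.
\eeq

\section{Initial Data on Null Surfaces}\label{secnull}
For an open interval~$J$, we call $\M_J=\{s\in J\}$ a \emph{slab}.

\begin{Lemma}\label{lemmaslab}
Assume~\eqref{growth}. Every~$s_0\in\R$ lies in an open interval~$J$ for which~$\M_J$ is globally hyperbolic.
\end{Lemma}
\begin{proof}
Choose~$c\ge1$ with $H\le c^2(1+|y|^2)$ for~$|s-s_0|\le1$. Let $J=\{|s-s_0|<1/c\}$ and $\varphi(s)=c\tan(c(s-s_0))$, so that $\varphi'=c^2+\varphi^2$. Put $t_0=l+\varphi(s)(1+|y|^2)$. A future directed causal curve satisfies $\dot s\ge0$ and $\dot s\dot l\ge|\dot y|^2-H\dot s^2$. Therefore
\[ \dot s\,\dot t_0\ge|\dot y+\varphi\dot s\,y|^2\,, \]
and~$\dot t_0>0$ wherever~$\dot s=0$. With an increasing diffeomorphism~$\theta:J\to\R$, the function $t=t_0+\theta(s)$ is thus temporal. If~$t$ is bounded above on the curve, then~$t_0$ converges and~$s$ converges in~$J$. Since $|\dot y|\le|\varphi|\,|y|\,\dot s+(\dot s+\dot t_0)/2$, the coordinates~$y$ and~$l$ converge as well, so the curve has an endpoint. The same holds towards the past. Hence the level sets of~$t$ are Cauchy surfaces.
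\end{proof}

Let $\h=L^2(\R^3,\mathbb S)$ with the scalar product $2\pi\int\la\chi,\chi'\ra\,dl\,dy$. The operators~\eqref{phase} act fiberwise in~$u$ and define unitary operators~$U^m(s,s')$ on~$\h$. For a test spinor~$f$ and~$u\ne0$, set
\beq\label{Rdef}
\widehat{R_mf}(u)=\frac1{4\pi}\int U^m_u(0,s)\Big(N_-\hat f-\frac1{2u}\,Z^*\Pi_-\hat f\Big)(s,u)\,ds\,.
\eeq

\begin{Prp}\label{prpnull}
Assume~\eqref{growth}, and let~$\M_J$ be globally hyperbolic, where~$J=\R$ is allowed. There is a unitary operator~$W$ from the solution space of~$\M_J$ onto~$\h$ such that
\beq\label{Wprop}
Wk_mf=R_mf\qquad\text{and}\qquad\Pi_-\psi|_s=U^m(s,0)\,W\psi\,.
\eeq
The second equation holds for almost all~$s\in J$, and for all~$s\in J$ if~$\psi$ is smooth.
\end{Prp}
\begin{proof}
Let~$\psi$ be smooth and spatially compact with $(\Dir-m)\psi=f\in C_0^\infty(\M_J)$. Its current is causal and future directed. Apply the divergence theorem in $\{s<s_1,\,|t|<t_0\}$, drop the flux through~$\N_{t_0}$, and let~$t_0\to\infty$. This gives
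\beq\label{flux}
\|\chi|_{s_1}\|_\h^2\le\lim_{t\to-\infty}(\psi|\psi)_t+4\pi\int|\Sl\psi|f\Sr|\,d\mu\,.
\eeq
For $\psi=s_m^\wedge f$ and~$\psi=s_m^\vee f$, we may therefore take the Fourier transform of~\eqref{elim} in~$l$. For almost every~$u$ we obtain a weak solution in~$L^2_{\rm loc}(ds;L^2)$ which vanishes before, respectively after, the support of~$f$. By Lemma~\ref{lemmaprop}, it is given by Duhamel's formula. Subtracting the two formulas yields $\Pi_-k_mf|_s=U^m(s,0)R_mf$. By~\eqref{flux} with zero source, $\|R_mf\|\le\|k_mf\|$. So there is a contraction~$W$ satisfying~\eqref{Wprop}.

Every solution satisfies $2u\eta=-Z\chi$. By~\eqref{dual} and~\eqref{spin},
\[ (\psi|k_muf)=\frac12\int\Big\la\chi,\,uN_-f-\tfrac12Z^*\Pi_-f\Big\ra\,ds\,dl\,dy=(W\psi|R_muf)\,. \]
Thus~$W$ is isometric if the vectors~$k_muf$ are dense. Let~$\psi$ be orthogonal to all of them. Then~$\partial_l\psi=0$, and so~$\chi=0$ because~$\chi$ is square integrable in~$l$. Let~$\sigma(t)$ increase smoothly from~$0$ to~$1$. Each line in the direction~$\partial_l$ is an inextendible null curve, so that~$\int\partial_l\sigma\,dl=1$. Consequently
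\[ \|\psi\|^2=2\pi\int\Sl\psi|\gamma(d\sigma)\psi\Sr\,d\mu=2\pi\int|\eta|^2\,ds\,dy\,. \]
Hence~$\eta(s,.)\in L^2(\R^2)$ for almost all~$s$. By~\eqref{system} we have $Z^*\eta=0$, and therefore~$\eta=0$.

Finally, suppose that~$\chi_0\in\h$ is orthogonal to all~$R_mf$. Choosing~$f$ with~$\Pi_-f=0$ shows that $U^m(s,0)\chi_0=0$ for~$s\in J$. Hence~$W$ is onto.
\end{proof}

By Lemma~\ref{lemmaslab} and a partition of unity, $R_m$ maps all test spinors on~$\M$ continuously to~$\h$, and $R_m(\Dir-m)=0$. If~$\M$ is not globally hyperbolic, we \emph{define}~$\H_m:=\h$ and~$k_m:=R_m$, and we regard the elements of~$\H_m$ as solutions via~\eqref{dual}. On every globally hyperbolic slab, these are the usual objects. In all cases, $u$ is a self-adjoint operator on~$\H_m$ with trivial kernel. If the data~$\hat\chi_0$ are smooth with compact support in~$\{u\ne0\}$, then~\eqref{Rdef} shows that the solution is
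\beq\label{solution}
\hat\chi=U^m_u(s,0)\,\hat\chi_0\,,\qquad\hat\eta=-\frac1{2u}\,Z\hat\chi\,.
\eeq

\section{The Fermionic Signature Operator}\label{secsig}
We begin with an identity which holds in every globally hyperbolic space-time. It is related to the principal value term in the mass decomposition of \cite{sigbh}. Let~$\epsilon$ be the sign function. For~$\psi,\phi\in\H$, set
\[ \Psi(\tau)=\frac1{\sqrt{2\pi}}\int_Ie^{im\tau}\psi_m\,dm\,,\qquad
(\psi|\Theta_t\phi):=\int_{-\infty}^\infty\epsilon(\tau)\,\big(\Psi(\tau)\big|\Phi(\tau)\big)_t\,d\tau\,, \]
with~$\Phi$ defined in the same way as~$\Psi$. By Plancherel's theorem, $\Theta_t$ is a symmetric operator on~$\H$ with~$\|\Theta_t\|\le1$. It involves only the Cauchy data at time~$t$. One may think of it as the sign of the proper time.

\begin{Lemma}\label{lemmatheta}
For~$\psi,\phi\in\H^\infty$,
\[ \int_{\{t_1<t<t_2\}}\Sl\p\psi|\p\phi\Sr\,d\mu=\frac12\,\big(\psi\big|(\Theta_{t_2}-\Theta_{t_1})\phi\big)\,. \]
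\end{Lemma}
\begin{proof}
Since $\Dir\Psi=-i\partial_\tau\Psi$, we have $\nabla_j\Sl\Psi|\gamma^j\Phi\Sr=-\partial_\tau\Sl\Psi|\Phi\Sr$. Multiply by~$\epsilon(\tau)$ and integrate over~$\tau$. The right side becomes $\Sl\p\psi|\p\phi\Sr/\pi$. Now apply the divergence theorem.
\end{proof}

The next lemma does not use the growth assumption. Note that~$\H^\infty$ is dense and invariant under translations in~$l$, so that it is a core for~$u$.

\begin{Lemma}\label{lemmavirial}
In a globally hyperbolic pp-wave, all~$\psi,\phi\in\H^\infty$ satisfy
\beq\label{virial}
\begin{split}
\big(\psi\big|(\Theta_{t_2}-\Theta_{t_1})u\phi\big)
&=\int_{\{t_1<t<t_2\}}\big(\la\Pi_-\p\psi,\Pi_-\p T\phi\ra+\la\Pi_-\p T\psi,\Pi_-\p\phi\ra\big)\,d\mu\\
&\quad+r(t_2)-r(t_1)\,,
\end{split}
\eeq
where
\beq\label{rbound}
|r(t)|^2\le C\,\|\psi\|^2\int_{\N_t}|\Pi_-\p\phi|^2\,ds\,dy\,.
\eeq
If~$\Pi_-\p\phi$ and~$\partial_l\Pi_-\p\phi$ lie in~$L^2(\M)$, the right side of~\eqref{rbound} tends to zero as~$t\to\pm\infty$.
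\end{Lemma}
\begin{proof}
By~\eqref{Dirac}, $2u=N_+\Dir+\Dir N_+$. Together with~$\Dir\p=\p T$, this gives
\[ \Sl\p\psi|2u\p\phi\Sr=\Sl\p\psi|N_+\p T\phi\Sr+\Sl\p T\psi|N_+\p\phi\Sr+i\nabla_j\Sl\p\psi|\gamma^jN_+\p\phi\Sr\,. \]
Integrating and using Lemma~\ref{lemmatheta}, we get~\eqref{virial} with $r(t)=i(\p\psi|N_+\p\phi)_t/(2\pi)$. Each line in the direction~$\partial_l$ meets~$\N_t$ exactly once. Hence~$\N_t$ is a graph $l=l_t(s,y)$, and $l_t\to\pm\infty$ pointwise as~$t\to\pm\infty$. Moreover,
\[ N_+\gamma(\nu)N_+=2g(\nu,\partial_l)\,N_+\,,\qquad2g(\nu,\partial_l)\,d\mu_{\N_t}=ds\,dy\,. \]
The Schwarz inequality now gives~\eqref{rbound}. A function~$F\in H^1(\R)$ vanishes at infinity and satisfies $\sup|F|^2\le\int(|F|^2+|F'|^2)$. Applying this in the variable~$l$, the last claim follows by dominated convergence.
\end{proof}

\begin{Thm}\label{thmsig}
Consider a pp-wave satisfying~\eqref{growth}. If it is globally hyperbolic, then $\Theta_t\to\pm\epsilon(u)$ strongly as~$t\to\pm\infty$, for every choice of~$t$. The strong mass oscillation property holds in every interval~$I$, and
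\[ \Sig_m=\epsilon(u)\,. \]
Without global hyperbolicity, \eqref{Sdef} holds with the same operators if~$t$ is replaced by~$s$ in~\eqref{improper} and~$\H^\infty$ by the dense space of families with data $\hat\chi_0\in C_0^\infty(I\times(\R\setminus\{0\})\times\R^2)$.
\end{Thm}
\begin{proof}
By~\eqref{Wprop} and~\eqref{phase}, the Fourier transform of~$\Pi_-\p\psi$ in~$l$ is
\[ U_u(s,0)\int_Ie^{-im^2s/(4u)}\,\hat\chi_{0,m}(u)\,dm\,. \]
The unitary factor does not depend on~$m$. Plancherel's theorem in the variables~$s$ and~$m^2/(4u)$ therefore gives
\beq\label{plancherel}
\int_\M\la\Pi_-\p\psi,\Pi_-\p\phi\ra\,d\mu=\big(\psi\big|T^{-1}|u|\,\phi\big)
\eeq
for~$\psi,\phi$ in the domain of~$u$, with an absolutely convergent integral.

In the globally hyperbolic case, it follows that the right side of~\eqref{virial} converges to $2(\psi|\epsilon(u)\,u\phi)$. The space~$u\H^\infty$ is dense and~$\|\Theta_t\|\le1$, so $(\Theta_{t_2}-\Theta_{t_1})/2\to\epsilon(u)$ weakly. By Lemma~\ref{lemmatheta}, this is~\eqref{Sdef}. The real parts of $(\epsilon(u)\psi|\Theta_{t_2}\psi)$ and $-(\epsilon(u)\psi|\Theta_{t_1}\psi)$ are both at most~$\|\psi\|^2$, and their sum tends to~$2\|\psi\|^2$. Hence each tends to~$\|\psi\|^2$, which implies strong convergence. For~$\psi\in\H^\infty$, the function~$\Pi_-\psi_m|_{s=0}$ is pointwise continuous in~$m$, and its norm~$\|\psi_m\|$ is continuous. It is therefore continuous in~$\h$. This proves that $(\psi_m|\epsilon(u)\phi_m)$ is continuous in~$m$.

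In the remaining case, we use~\eqref{solution}. By Lemma~\ref{lemmaprop}, both components are square integrable on bounded slabs. Insert~\eqref{solution} into the first formula of~\eqref{spin} and integrate over~$l$ and~$y$. The terms containing~$Q$ cancel by skew-symmetry. Thus the integral of $\Sl\p\psi|2u\p\phi\Sr$ over each surface~$\{s=\text{const}\}$ equals that of the integrand in~\eqref{virial}. Now apply~\eqref{plancherel}, noting that~$u$ is a bijection of the chosen domain.
\end{proof}

\section{Hadamard Form of the Fermionic Projector}\label{sechad}
We come to the first main result.

\begin{Thm}\label{thmH}
In a pp-wave satisfying~\eqref{growth}, the operator~$\Sig_m=\epsilon(u)$ is a Hadamard splitting. Consequently, the FP state is Hadamard on every globally hyperbolic slab, and on all of~$\M$ if~$\M$ is globally hyperbolic.
\end{Thm}

As in \cite{planewave}, the difficulty lies in the covectors parallel to~$ds$. They are annihilated by~$\partial_l$, so that the sign of~$u$ says nothing about them. We shall use that~$\Lop$ is approximately invertible when the momenta conjugate to~$l$ and~$s$ have opposite signs. The mass keeps the estimates uniform as~$u\to0$.

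\begin{Lemma}\label{lemmapara}
Let~$J\subset\R$ be a compact interval and~$K\subset\R^2$ a compact set. There are $\varepsilon\in(0,1)$ and~$\lambda_0\ge1$ with the following property. Let~$\lambda\ge\lambda_0$ and $0<u\le\varepsilon\lambda$, and let~$\Xi=(\chi,\eta)$ solve~$\Lop\Xi=0$ for this value of~$u$, with Schwartz data~$\chi_0$. Then for every~$N\ge1$ and every smooth~$F$ supported in~$J\times K$,
\[ \Big|\int\la\Xi,e^{i\lambda s}F\ra\,ds\,dy\Big|\le C_N\,\lambda^{1-N}\,\|\chi_0\|_{L^2}\,\max_{p\le N'}\,\sup_s\|\partial_s^pF(s)\|_{L^2}\,, \]
where~$C_N$ and~$N'$ do not depend on~$u$, $\lambda$, $\chi_0$ or~$F$. The same holds with~$u$ and~$\lambda$ replaced by their negatives in~$\Lop$ and in the exponential.
\end{Lemma}
\begin{proof}
Set $\kappa=\sqrt{m^2+u\lambda}$, $\beta=\kappa/\lambda$ and $G=\diag(\beta^{1/2},\beta^{-1/2})$. Note that $\|G^{\pm1}\|\le C\lambda^{1/2}$. Let~$\vartheta\in C_0^\infty(\R^2)$ be real and equal to one within distance one of~$K$. Then $G\,e^{-i\lambda s}\Lop\,e^{i\lambda s}\,G=\Lop_0+\Lop_1$ with
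\[ \Lop_0=\begin{pmatrix}-2\kappa-2\beta\vartheta V&Z^*\\ Z&2u\lambda/\kappa\end{pmatrix},\qquad
\Lop_1=\begin{pmatrix}2\beta\big(i\partial_s-(1-\vartheta)V\big)&0\\ 0&0\end{pmatrix}. \]
For fixed~$s$, the operator~$\Lop_0$ is essentially self-adjoint. To invert it, first omit the term~$2\beta\vartheta V$. By the spectral theorem for the normal operator~$Z$, we are left with $2\times2$ matrices with determinant $-(4u\lambda+\zeta^2)$ and norm at most~$2\kappa+\zeta$, where~$\zeta=|Z|\ge m$. The norms of their inverses are at most
\[ \frac{2\kappa+\zeta}{u\lambda+\zeta^2}\le\frac3{\sqrt{u\lambda+\zeta^2}}\le\frac3\kappa\,. \]
The omitted term is bounded by $C\kappa(1+u)/\lambda$. This is at most~$\kappa/6$ for small~$\varepsilon$ and large~$\lambda_0$. Hence $\|\Lop_0^{-1}\|\le6/\kappa$.

We next prove weighted bounds in the spirit of \cite{combes}. Let $\rho(y)=1+\kappa\dist(y,K)$. The commutator $[\Lop_0,\rho^n]$ is a multiplication operator bounded by $Cn\kappa\rho^{n-1}$. Induction on~$n$, carried out first for $\min(\rho,R)$, gives
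\[ \|\rho^n\Lop_0^{-1}F\|_{L^2}\le C_n\,\kappa^{-1}\,\|\rho^nF\|_{L^2}\,. \]
By~\eqref{growth} and~$\kappa\ge m$, the derivatives~$\partial_s^p\Lop_0$ with~$p\ge1$ are multiplication operators bounded by~$C_p\kappa\rho$. On the support of~$1-\vartheta$ we have $1+|y|\le C\rho/\kappa$, so that for~$p\ge0$,
\[ |(1-\vartheta)\,\partial_s^pV|\le C_p\,(1+u)\,\kappa^{-2}\rho^2\le C_p'\,\rho^2\,. \]
For functions supported in~$J\times\R^2$, put $|F|_n=\max_{p\le n}\sup_s\|\rho^n\partial_s^pF(s)\|_{L^2}$. The resolvent identity shows that $\Lop_0^{-1}F$ is smooth in~$s$ if all these norms of~$F$ are finite. The above bounds give
\[ |\Lop_0^{-1}F|_n\le C_n\kappa^{-1}|F|_{2n}\,,\qquad|\Lop_1F|_n\le C_n\beta\,|F|_{n+2}\,, \]
and therefore
\beq\label{gain}
|\Lop_1\Lop_0^{-1}F|_n\le C_n\,\lambda^{-1}\,|F|_{2n+4}\,.
\eeq

Now let $F_j=(-\Lop_1\Lop_0^{-1})^jGF$ and $\varphi=\sum_{j=0}^{N-1}\Lop_0^{-1}F_j$. Then
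\[ \Lop\big(e^{i\lambda s}G\varphi\big)=e^{i\lambda s}\big(F-G^{-1}F_N\big)\,. \]
The left side has compact support in~$s$ and pairs to zero with~$\Xi$. The second component of~$F_N$ vanishes, and $\|\chi(s)\|_{L^2}=\|\chi_0\|_{L^2}$. The integral in the lemma is thus bounded by $C\lambda^{1/2}\|\chi_0\|_{L^2}|F_N|_0$. Apply~\eqref{gain} $N$ times, and use that~$\rho=1$ on the support of~$F$. For the opposite signs, the two constant diagonal entries of~$\Lop_0$ change sign, which does not affect the estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
Write $\xi=v\,ds+\mu\,dl+k\cdot dy$, and let~$f$ be a test spinor. We have $(u-\mu)f_\xi=(i\partial_lf)_\xi$, and~$\H_m$ embeds continuously in~$L^2_{\rm loc}$. Hence every~$\psi\in\H_m$ with spectral support in~$\{|u-\mu|\ge d\}$ satisfies
\beq\label{easy}
|\bra\psi|f_\xi\ket|=\big|\bra(u-\mu)^{-N}\psi\,|\,((i\partial_l)^Nf)_\xi\ket\big|\le C_N\,d^{-N}\|\psi\|\,.
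\eeq

Let~$\epsilon(u)\psi=\psi$. We must show that~$\WF(\psi)$ does not meet~$\Cone^-$. A past directed null covector either has~$\mu<0$ or is a negative multiple of~$ds$. The first case is excluded by~\eqref{easy} with~$d=|\mu|$. For the second case, choose~$\varepsilon$ as in Lemma~\ref{lemmapara}, with~$J\times K$ containing the projection of~$\supp f$. Consider the conic neighborhood
\[ v=-\lambda\,,\qquad|\mu|\le\varepsilon\lambda/2\,,\qquad|k|\le\lambda\,. \]
The part of~$\psi$ with~$u>\varepsilon\lambda$ contributes $O(\lambda^{-N})$ to~$\bra\psi|f_\xi\ket$, by~\eqref{easy}. For $0<u\le\varepsilon\lambda$, we apply Lemma~\ref{lemmapara} to
\[ F(s,y)=e^{-ik\cdot y}\,\big(N_-\hat f,\Pi_-\hat f\big)(s,u-\mu,y)\,. \]
The norms of~$F$ which occur there are bounded uniformly in~$u$, $\mu$ and~$k$. In view of~\eqref{Rdef}, we obtain $\|\widehat{R_mf_\xi}(u)\|_{L^2}\le C_N\lambda^{1-N}$. Integration over $0<u\le\varepsilon\lambda$ shows that $\bra\psi|f_\xi\ket$ decays rapidly in the cone.

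The case~$\epsilon(u)\psi=-\psi$ is symmetric. Lemma~\ref{lemmacrit} and Proposition~\ref{prpnull} now give the Hadamard property.
\end{proof}

\section{Perturbations of Arbitrary Size}\label{secpert}
After a perturbation, the signature operator is the mean of an incoming and an outgoing splitting. It need not have a spectral gap, and the following lemma shows that none is needed. It replaces the perturbation theory for spectral projections used in \cite{hadamard}.

\begin{Lemma}\label{lemmamean}
If~$\Sigma_1$ and~$\Sigma_2$ are Hadamard splittings and $\Sig=(\Sigma_1+\Sigma_2)/2$, then $1-2\cdot1_{(-\infty,0)}(\Sig)$ is a Hadamard splitting.
\end{Lemma}
\begin{proof}
Since $1\pm\Sig=\frac12(1\pm\Sigma_1)+\frac12(1\pm\Sigma_2)$, every vector in the range of~$1\pm\Sig$ has its wave front set in~$\Cone^\pm$. There are bounded Borel functions~$g_\pm$ with $1_{[0,\infty)}(z)=(1+z)g_+(z)$ and $1_{(-\infty,0)}(z)=(1-z)g_-(z)$. So the two spectral subspaces lie in the ranges of~$1+\Sig$ and~$1-\Sig$, respectively.
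\end{proof}

A tilde will mark the objects of the perturbed Dirac operator.

\begin{Thm}\label{thmcompact}
Consider a Dirac operator on a globally hyperbolic space-time. Suppose that the regions~$\{t>t_0\}$ and~$\{t<-t_0\}$, with their Dirac operators and the function~$t$, coincide with the corresponding regions of two globally hyperbolic pp-waves satisfying~\eqref{growth}. Then the strong mass oscillation property holds, and the FP state is Hadamard.
\end{Thm}
\begin{proof}
Let~$\Omega_\pm$ be the unitary operators which take a solution to the pp-wave solution agreeing with it for~$\pm t>t_0$. For such~$t$ we have $\tilde\Theta_t=\Omega_\pm^*\Theta_t\Omega_\pm$. By Lemma~\ref{lemmatheta} and Theorem~\ref{thmsig}, equation~\eqref{Sdef} holds with
\beq\label{mean}
\tilde\Sig_m=\tfrac12\,(\Sin+\Sout)\,,\qquad\Sin=\Omega_-^*\,\epsilon(u)\,\Omega_-\,,\qquad\Sout=\Omega_+^*\,\epsilon(u)\,\Omega_+\,.
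\eeq
The matrix elements are continuous in~$m$ because~$\Omega_\pm$ preserve smooth, spatially compact families. Every null geodesic enters both regions. By Theorem~\ref{thmH} and the propagation of singularities, $\Sin$ and~$\Sout$ are Hadamard splittings. Now apply Lemmas~\ref{lemmamean} and~\ref{lemmacrit}.
\end{proof}

We now turn to Minkowski space, with $s=t+x$ and $l=t-x$. Let~$\Dir$ be the Dirac operator of an arbitrary smooth plane wave $A=\sum_jA_j(s)\,dy_j$, and let $\tilde\Dir=\Dir+\B$ with a smooth symmetric potential~$\B$. We write~$\|.\|_\infty$ for the supremum over space and set
\[ a_q(R)=1+\max_{p\le q}\,\sup_{|s|\le R}|A^{(p)}(s)|\,. \]
This is the second main result.

\begin{Thm}\label{thmdecay}
{\rm(a)} If $\int\|\B(t)\|_\infty\,dt<\infty$, then~$\tilde\Dir$ has the strong mass oscillation property, and~\eqref{mean} holds with the wave operators~$\Omega_\pm$.

\noindent{\rm(b)} The FP state is Hadamard if
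\beq\label{Bcond}
\int_{-\infty}^\infty a_q(3|t|)^q\,\|\partial_t^p\B(t)\|_\infty\,dt<\infty\qquad\text{for all }p,q\ge0\,.
\eeq

\noindent{\rm(c)} If~$A$ and all its derivatives are bounded, then~\eqref{Bcond} is the same as~\eqref{Bintro}. Under this condition, $\p\tilde\psi\in L^2(\R^4)$ for all $\tilde\psi\in\tilde\H^\infty$, so that the integral~\eqref{improper} converges absolutely.
\end{Thm}

\begin{proof}[Proof of part~{\rm(a)}]
We use Cook's method. Let $\Omega(t):\tilde\H_m\to\H_m$ be the unitary operator which identifies solutions with the same data at time~$t$. Duhamel's formula gives $\|\Omega(t_2)-\Omega(t_1)\|\le\int_{t_1}^{t_2}\|\B\|_\infty\,dt$. So~$\Omega(t)$ has unitary norm limits~$\Omega_\pm$ as~$t\to\pm\infty$, uniformly in~$m$. Hence $\tilde\Theta_t=\Omega(t)^*\Theta_t\Omega(t)$ converges strongly to $\pm\Omega_\pm^*\epsilon(u)\Omega_\pm$, and Lemma~\ref{lemmatheta} gives~\eqref{Sdef} and~\eqref{mean}. The continuity in~$m$ is inherited from finite~$t$ by uniform convergence.
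\end{proof}

The other two parts need estimates for the frequency in~$t$. With $\omega_\pm=\max(\pm\omega,0)$, consider the weights
\[ w(\omega)=(1+\omega_+)^{n_1}(1+\omega_-)^{n_2}\,,\qquad n_1,n_2\in\mathbb Z\,,\quad n_1n_2\ge0\,,\quad N=|n_1|+|n_2|\,, \]
and the norms $\|\phi\|_w=\|w(i\partial_t)\phi\|_{L^2(\R^4)}$. We have $w(\omega)\le(1+|\omega-\omega'|)^Nw(\omega')$. By Young's inequality, every matrix-valued function~$\mathcal V$ with compact support in time satisfies
\beq\label{mult}
\|\mathcal V\phi\|_w\le C\sum_{p\le N+2}\int\|\partial_t^p\mathcal V\|_\infty\,dt\;\|\phi\|_w\,.
\eeq
Fix~$0\le\vartheta\in C_0^\infty((-1,1))$ whose integer translates $\vartheta_n(t)=\vartheta(t-n)$ add up to one. Fix a real~$\theta\in C_0^\infty((-2,2))$ equal to one on~$[-1,1]$, with translates~$\theta_n$.

Let~$k$ be the momentum conjugate to~$y$, and $\la k\ra=(1+|k|^2)^{1/2}$. On~$\H_m\simeq\h$ we introduce the multiplication operator
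\[ E=u+v_0\,,\qquad v_0=\frac{\la k\ra^2}{4u}\,. \]
It satisfies~$|E|\ge1$ and $\epsilon(E)=\epsilon(u)$. In the next lemma, $A$ has bounded derivatives of all orders. The symbol~$\lesssim$ stands for a bound with a constant~$Ca_q(\infty)^q$, where~$C$ and~$q$ are independent of~$A$, of~$n$ and of~$m\in I$.

\begin{Lemma}\label{lemmavolkov}
For~$\psi$ in the domain of~$w(E)$ and for test spinors~$F$ supported in $\{|t-n|\le1\}$,
\[ \|\theta_n\psi\|_w\lesssim\|w(E)\psi\|\qquad\text{and}\qquad\|w(E)\,k_mF\|\lesssim\|F\|_w\,. \]
\end{Lemma}
\begin{proof}
The second estimate follows by duality from the first one for the weight~$1/w$, because $(\psi|k_mF)=\bra\theta_n\psi|F\ket$.

For the first, we may assume that the data are bounded and have compact support in~$\{(u,k):u\ne0\}$. After a Fourier transform in~$y$, equation~\eqref{solution} becomes Volkov's formula $(\chi,\eta)=G(s,k)\,\phi$, where $G=\diag(1,Z/\la k\ra)$ and
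\beq\label{volkov}
\phi=\int\exp\Big(-iul-iv_0\int_0^sr(s',k)\,ds'\Big)\,\phi_0(u,k)\,du\,,\qquad r=\frac{|k+A|^2+m^2}{\la k\ra^2}\,.
\eeq
Here~$\phi_0$ is a constant multiple of $(\hat\chi_0,-\la k\ra\hat\chi_0/(2u))$. The function~$r$ takes values in an interval~$[r_0,r_1]$ containing~$1$, with $1/r_0,\,r_1\lesssim1$. The functions~$G^{\pm1}$ and~$r$ and each of their $s$-derivatives are~$\lesssim1$. Inserting a bounded function~$b(u,k)$ into~\eqref{volkov} amounts to replacing~$\psi$ by~$b\psi$. At each time, the result therefore has spatial $L^2$-norm $\lesssim\sup|b|\,\|\psi\|$. The same holds for functions~$b(r(s,k),u,k)$, with $\sup|b|+\sup|\partial_rb|$ in place of~$\sup|b|$. Indeed, the variables are separated by
\beq\label{separate}
b(r,u,k)=b(r_0,u,k)+\int_{r_0}^{r_1}1_{\{r'<r\}}\,\partial_rb(r',u,k)\,dr'\,.
\eeq

Decompose $\psi=\sum_\Delta\psi_\Delta$, where $E\in\Delta=\pm[2^j,2^{j+1})$ with~$j\ge0$, and set $\Delta^*=\pm[2^{j-1}r_0,2^{j+2}r_1]$. The local frequency in~$t$ of the exponential in~\eqref{volkov} is~$u+rv_0$, which lies between~$r_0E$ and~$r_1E$. For~$\omega\notin\Delta^*$ we thus have $|\omega|+2^j\lesssim|\omega-u-rv_0|$. In $\int e^{i\omega t}\theta_n\psi_\Delta\,dt$ we integrate by parts~$L$ times, with~$x$, $u$ and~$k$ fixed. This produces finitely many terms. Each is a function of~$(t,x,k)$ which is~$\lesssim1$ and supported in~$\supp\theta_n$, times an integral~\eqref{volkov} containing a factor
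\[ b=v_0^{\,\ell}\,(\omega-u-rv_0)^{-\ell-L}\,,\qquad0\le\ell\le L\,. \]
Since $|b|+|\partial_rb|\lesssim(|\omega|+2^j)^{-L}$, we conclude that
\[ \Big\|\int e^{i\omega t}\theta_n\psi_\Delta\,dt\Big\|_{L^2(\R^3)}\lesssim(|\omega|+2^j)^{-L}\,\|\psi_\Delta\|\qquad\text{for }\omega\notin\Delta^*\,. \]
For~$L=2N+2$, these contributions to~$\|\theta_n\psi\|_w$ sum to $\lesssim\|w(E)\psi\|$. It remains to consider~$\omega\in\Delta^*$. There $w(\omega)\lesssim\inf_\Delta w$, and each~$\omega$ lies in~$\lesssim1$ of the sets~$\Delta^*$. Since $\|\theta_n\psi_\Delta\|_{L^2}\le C\|\psi_\Delta\|$ and the~$\psi_\Delta$ are orthogonal, this part is also $\lesssim\|w(E)\psi\|$.
\end{proof}

\begin{Lemma}\label{lemmalocal}
Let~$\mathcal V$ be a smooth symmetric potential and~$J$ a bounded time interval. Suppose that $\|\partial_t^p\mathcal V\|_\infty\le a$ for~$p\le N+2$ within distance one of~$J$, where~$a\ge1$. If~$\theta_n$ and the test spinor~$F$ are supported in~$J$, then the retarded Green's operator of $i\gamma^j\partial_j+\mathcal V-m$ satisfies
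\[ \|\theta_ns_m^\wedge F\|_w\le Ca^N\|F\|_w\,. \]
The constant~$C$ depends only on~$w$ and on the length of~$J$.
\end{Lemma}
\begin{proof}
We may cut off~$\mathcal V$ in time outside~$J$ and take~$n=0$. The operator $L=\gamma^0(i\gamma^j\partial_j+\mathcal V-m)$ is self-adjoint on~$L^2(\R^4)$, and $e^{-t}s_m^\wedge F=(L+i)^{-1}e^{-t}\gamma^0F$. By~\eqref{mult}, it suffices to bound~$(L\pm i)^{-1}$ in the norm~$\|.\|_w$. By duality, we may assume~$n_1,n_2\ge0$. Let~$w_1$ be the weight obtained by lowering each positive exponent by one. The truncation $w_R=\min(w,R)$ satisfies
\[ |w_R(\omega)-w_R(\omega')|\le C\,(1+|\omega-\omega'|)^N\,w_1(\omega')\,. \]
As in~\eqref{mult}, this gives $\|[L,w_R(i\partial_t)]\phi\|_{L^2}\le Ca\|\phi\|_{w_1}$. Using $\|(L\pm i)^{-1}\|\le1$ and letting~$R\to\infty$, we get $\|\phi\|_w\le\|(L\pm i)\phi\|_w+Ca\|\phi\|_{w_1}$. The claim follows by induction.
\end{proof}

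\begin{proof}[Proof of Theorem~\ref{thmdecay}~{\rm(b)} and~{\rm(c)}]
Fix a weight~$w$ and a compact set~$K\subset\R^4$. For~$f\in C_0^\infty(K)$, set
\[ \tilde\psi=\tilde s_m^\wedge f\,,\qquad F_n=\vartheta_n\B\tilde\psi\,,\qquad x_n=\|\theta_n\tilde\psi\|_w\,,\qquad b_n=\sum_{p\le N+2}\int_{n-1}^{n+1}\|\partial_t^p\B\|_\infty\,dt\,. \]
Only indices~$n$ above a fixed bound occur. We have $\|F_n\|_w\le Cb_nx_n$ by~\eqref{mult}, and
\beq\label{duhamel}
\tilde\psi=s_m^\wedge f-\sum_ns_m^\wedge F_n\,,\qquad\Omega_+\tilde k_mf=k_mf-\sum_nk_mF_n\,.
\eeq
The second formula follows from the first by comparing Cauchy data as~$t\to\infty$.

In the causal future of~$K$ we have $|s|\le2|t|+R$ for some~$R$. In estimates up to time~$n+3$, we may therefore cut off~$A$ outside an interval $|s|\le2|n|+R'$. This changes neither the retarded solutions up to that time nor the null data~\eqref{Rdef} of the sources. So Lemmas~\ref{lemmavolkov} and~\ref{lemmalocal} apply with constants of the form $Ca_q(2|n|+R')^q$. Enlarging~$C$, $q$ and~$R'$, we obtain numbers~$c_n\ge1$ of this form with
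\beq\label{cn}
\|w(E)k_mF_n\|\le c_n\|F_n\|_w\,,\qquad\|\theta_ns_m^\wedge F_{n'}\|_w\le c_n\|F_{n'}\|_w\,.
\eeq
Let us explain the second bound. For~$n'\ge n+3$ the left side vanishes. For $|n-n'|\le2$ we use Lemma~\ref{lemmalocal}. For~$n'\le n-3$ we have $\theta_ns_m^\wedge F_{n'}=-2\pi i\,\theta_nk_mF_{n'}$, and we use both estimates of Lemma~\ref{lemmavolkov}. The same bounds hold for the finitely many pieces~$\vartheta_nf$. By~\eqref{Bcond}, $\sum_nc_n^2b_n<\infty$.

For the moment, replace~$\B$ by $\sum_{n\le n_*}\vartheta_n\B$, so that $Y=\sum_{n\le n_*}b_nx_n$ is finite. From~\eqref{duhamel} and~\eqref{cn},
\[ x_n\le C_0\,c_n\big(\|f\|_w+Y\big) \]
with~$C_0$ independent of~$n_*$. Choose~$n_0$ with $C_0\sum_{n>n_0}c_nb_n\le1/2$. For~$n\le n_0$, Lemma~\ref{lemmalocal} applied to the perturbed operator gives $x_n\le C\|f\|_w$. It applies because~\eqref{Bcond} makes $\|\partial_t^p\B(t)\|_\infty$ locally bounded. Hence $Y\le C\|f\|_w+Y/2$, and so $x_n\le Cc_n\|f\|_w$, uniformly for large~$n_*$. By causality, $x_n$ is unaffected by the replacement once~$n_*\ge n+3$. For the original potential we thus have
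\beq\label{key}
\|F_n\|_w\le Cc_nb_n\|f\|_w\qquad\text{and}\qquad\|w(E)\,\Omega_+\tilde k_mf\|\le C\|f\|_w\,.
\eeq

Now let $\Sout\tilde\phi=-\tilde\phi$, and take $w=(1+\omega_+)^{-N}$. Then $w(E)\Omega_+\tilde\phi=\Omega_+\tilde\phi$. For covectors with time component~$\xi_0>0$, estimate~\eqref{key} gives
\[ |\bra\tilde\phi|f_\xi\ket|=|(\Omega_+\tilde\phi\,|\,w(E)\,\Omega_+\tilde k_mf_\xi)|\le C\|\tilde\phi\|\,\|f_\xi\|_w\le C_N(1+\xi_0)^{-N}\,. \]
Therefore $\WF(\tilde\phi)\subset\Cone^-$. The weight $(1+\omega_-)^{-N}$ treats the other eigenspace, and the advanced Green's operators treat~$\Sin$ in the same way. Part~(b) now follows from Lemmas~\ref{lemmamean} and~\ref{lemmacrit}.

In the setting of~(c), the~$c_n$ are bounded, and all estimates are uniform in~$m\in I$. For a family~$\psi$ of unperturbed solutions, the two components of~$\p\psi$ are $\Pi_-\p\psi$ and $-(Q\Pi_-\p\psi-\Pi_-\p T\psi)/(2u)$. Since $|Q|\le C\la k\ra$, formula~\eqref{plancherel} gives
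\beq\label{L2}
\|\p\psi\|_{L^2(\R^4)}\le C\,\big\||E|^{1/2}\psi\big\|\,.
\eeq
For~$t\ge1$, a family in~$\tilde\H^\infty$ can be written as $\tilde s_m^\wedge f_m$ with a smooth, compactly supported family~$f_m$. Apply~\eqref{duhamel} and~\eqref{key} with~$w=1+|\omega|$, and consider $\int_Is_m^\wedge F_n\,dm$. It vanishes for~$t<n-1$, and its $L^2$-norm on $\{|t-n|\le1\}$ is at most~$Cb_n$. For~$t>n+1$, it equals~$\p\psi$ for an unperturbed family with $\|E\psi\|\le Cb_n$, so that~\eqref{L2} applies. The term~$s_m^\wedge f_m$ is handled in the same way. Summing over~$n$ proves square integrability on~$\{t\ge1\}$. The past is analogous.
\end{proof}

\section{Examples: Sharpness of the Assumptions}\label{secex}
The first example shows that the exponent two in~\eqref{growth} cannot be increased. Intuitively, the particles escape to transverse infinity in finite proper time.

\begin{Thm}\label{thmgrowth}
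Let~$\delta>0$, $H=-(1+y_2^2)^{1+\delta}$ and~$A=0$. This pp-wave is globally hyperbolic with $t=(s+l)/2$, but the strong mass oscillation property holds in no interval~$I$.
\end{Thm}
\begin{proof}
The light cones lie inside those of Minkowski space, so the level sets of~$t$ are Cauchy surfaces. With~$x=(s-l)/2$, the identity $\gamma(dt)=(1-H)N_++N_-$ gives
\beq\label{exnorm}
(\psi|\psi)_t=2\pi\int\big((1+|H|)\,|\chi|^2+|\eta|^2\big)\,dx\,dy\,.
\eeq
Separating a factor $e^{-ivs-iul-iky_3}$ in~\eqref{elim}, we obtain the equation
\[ X''+\big(4u^2|H|+4uv-k^2-m^2\big)X=0 \]
in the variable~$y_2$. Let~$X$ be the solution with a fixed value $X(0)\in\mathbb S\setminus\{0\}$ and~$X'(0)=0$. By the Liouville--Green approximation \cite[Chapter~6]{olver}, we have $|X|\le C|H|^{-1/4}$ and $|X'|\le C|H|^{1/4}$, uniformly for $(u,v,k)\in[1,2]^3$ and~$m\in I$. Superpose these modes with a nonzero amplitude in~$C_0^\infty((1,2)^3)$. This gives smooth solutions~$\psi_m$ whose components satisfy
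\[ \|\chi_m\|_{L^2(ds\,dl\,dy_3)}\le C|H|^{-1/4}\,,\qquad\|\eta_m\|_{L^2(ds\,dl\,dy_3)}\le C|H|^{1/4}\,. \]
As~$|H|^{-1/2}$ is integrable, $\chi_m$ is a nonzero element of~$L^2(\M)$ which depends continuously on~$m$.

By~\eqref{spin}, the absolute flux of~$\psi_m$ through $\{|y_2|=R\}$ is bounded uniformly in~$R$. On $\{|y_2|\le R\}$, the solution decays rapidly in the other variables. The divergence theorem in $\{t>0,\,|y_2|<R\}$ thus shows that $\psi_m\in\H_m$, with uniformly bounded norm. The same arguments apply to~$u\psi_m$.

Take nonzero functions $0\le\mu,\mu'\in C_0^\infty(I)$ with disjoint supports, both close to one point of~$I$. Let $\psi=(\mu(m)\psi_m)$ and $\phi=(\mu'(m)\psi_m)$. By~\eqref{exnorm}, all terms in~\eqref{virial} and~\eqref{rbound} are continuous in the graph norm of~$u$. Hence Lemma~\ref{lemmavirial} extends to these families, and
\[ \big(\psi\big|(\Theta_{t_2}-\Theta_{t_1})u\phi\big)\longrightarrow\iint(m+m')\,\mu(m)\,\mu'(m')\,\la\chi_m,\chi_{m'}\ra_{L^2(\M)}\,dm\,dm'\ne0\,. \]
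Suppose that~\eqref{smop} held. By Lemma~\ref{lemmatheta} and~$\|\Theta_t\|\le1$, it would extend to all of~$\H$ as a bound for the weak limit of $(\Theta_{t_2}-\Theta_{t_1})/2$. The above limit would then vanish, because~$\mu\mu'=0$.
\end{proof}

The second example is a spatially homogeneous electric field in the Minkowski vacuum.

\begin{Thm}\label{thmcounter}
Fix~$m>0$, an integer~$p_0\ge0$ and a continuous function $\varrho:\R\to(0,\infty)$. There is a smooth real function~$b$ with $|b^{(p)}|\le\varrho$ for all~$p\le p_0$ such that $i\gamma^j\partial_j+b(t)\gamma^1$ has the strong mass oscillation property, but the FP state for the mass~$m$ is not Hadamard.
\end{Thm}
\begin{proof}
Let $\omega(\vec k)=(|\vec k|^2+m^2)^{1/2}$. Choose $\vec k_n=(0,|\vec k_n|,0)$, put $\omega_n=\omega(\vec k_n)$, and set
\[ b=\sum_{n\ge1}b_n\,,\qquad b_n(t)=\sigma_n\varepsilon_n\,\vartheta(t-2n)\cos(2\omega_nt)\,,\qquad\varepsilon_n=\omega_n^{-p_0-1}\,, \]
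with signs~$\sigma_n$ to be determined. Note that~$\int\vartheta=1$. We let the~$\omega_n$ be so large and grow so fast that $|b^{(p)}|\le\varrho$ for~$p\le p_0$, that $\sum\varepsilon_n<1/2$, and that $\sum_{n'>n}\varepsilon_{n'}\le\varepsilon_n/16$. Theorem~\ref{thmdecay}~(a) applies.

We identify solutions with their data at~$t=0$. All operators then become matrix functions of~$\vec k$. Let~$h$ be the free Dirac Hamiltonian, $\Sigma_0=h/\omega$ and $P^\pm=(1\pm\Sigma_0)/2$. Then~$\Sin=\Sigma_0$, and $\Omega_+=\cdots\Omega_2\Omega_1$ with unitary factors
\[ \Omega_n=1+iX_n+O(\varepsilon_n^2)\,,\qquad X_n=\int b_n(t)\,e^{iht}\gamma^0\gamma^1e^{-iht}\,dt\,,\qquad\|\Omega_n-1\|\le\varepsilon_n\,. \]
Let~$D_n$ be the ball of radius~$1/8$ around~$\vec k_n$. On~$D_n$,
\[ \Big|\int b_ne^{2i\omega t}\,dt\Big|\ge\frac{\varepsilon_n}3\qquad\text{and}\qquad\|P^+\gamma^0\gamma^1P^-\|=\sqrt{1-k_1^2/\omega^2}\ge\frac34\,, \]
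so that $\|[\Sigma_0,X_n]\|\ge\varepsilon_n/2$. The values of $\Omega_n^*\Sigma_0\Omega_n$ for the two choices of~$\sigma_n$ therefore differ by at least $\varepsilon_n-O(\varepsilon_n^2)$. Conjugation with $\Omega_{n-1}\cdots\Omega_1$ preserves this distance. So at each point of~$D_n$, one of the two conjugated matrices has distance at least $\varepsilon_n/2-O(\varepsilon_n^2)$ from~$\Sigma_0$. Inductively, choose~$\sigma_n$ such that this happens on a set $D_n'\subset D_n$ of at least half the measure. The later factors change the result by at most~$\varepsilon_n/8$. Thus
\[ \|\Sout-\Sigma_0\|\ge\varepsilon_n/4\qquad\text{on }D_n'\,. \]

Since $\|\Sout-\Sigma_0\|<1$ everywhere, the matrix $\Sig=(\Sigma_0+\Sout)/2$ is invertible, and $P_{\rm FP}=1_{(-\infty,0)}(\Sig)$ has rank two. From $\Sig\Sigma_0=\Sout\Sig$ and $[\Sig^2,\Sigma_0]=0$ we get $\Sout=\epsilon(\Sig)\,\Sigma_0\,\epsilon(\Sig)$. Hence $\|\Sout-\Sigma_0\|\le2\|\epsilon(\Sig)-\Sigma_0\|$. As~$P_{\rm FP}$ and~$P^-$ have the same rank,
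\beq\label{lower}
\|P_{\rm FP}P^+\|=\|P_{\rm FP}-P^-\|\ge\varepsilon_n/16\qquad\text{on }D_n'\,.
\eeq

Let~$\varphi\ge0$ be any nonzero test function supported in the unit ball of~$\R^4$. Let~$f=\varphi\,e$, where~$e$ runs through a basis of~$\C^4$, and let~$\xi_n$ be the four-momentum $(\omega_n,\vec k_n)$. Up to a constant factor, the data of $\tilde k_mf_{\xi_n}$ are
\[ \sum_\pm\hat\varphi\big(\pm\omega-\omega_n,\vec k-\vec k_n\big)\,P^\pm\gamma^0e\,, \]
where~$\hat\varphi$ is the space-time Fourier transform. On~$D_n$, the first coefficient has modulus at least~$\hat\varphi(0)/2$, and the second decays faster than any power of~$\omega_n$. By~\eqref{lower}, for large~$n$,
\[ -\sum_e\bra f_{\xi_n}|Pf_{\xi_n}\ket=\sum_e\|P_{\rm FP}\,\tilde k_mf_{\xi_n}\|^2\ge c\,\omega_n^{-2p_0-2}\,. \]
The directions of the~$\xi_n$ converge to a future directed null covector~$\xi$, and the support of~$\varphi$ can be arbitrarily small. Hence $(0,\xi;0,-\xi)\in\WF(\mathcal P)$, which violates the Hadamard condition.
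\end{proof}

\section{Outlook}
The conjecture in \cite{planewave} leaves open what smoothness at the ends of space-time should mean. Theorems~\ref{thmdecay} and~\ref{thmcounter} give an answer for potentials in Minkowski space. Integrability of all time derivatives is sufficient, and no decay condition on finitely many of them is.

Several questions remain. We have not treated perturbations of a gravitational pp-wave which decay in time without vanishing for large times. We do not know whether the weights in~\eqref{Bcond} are optimal for unbounded waves. Finally, without global hyperbolicity, Theorem~\ref{thmH} determines the wave front set of the kernel only within globally hyperbolic slabs. Across the focal planes of a plane gravitational wave, the Green's functions themselves have additional singularities \cite{harte}.

\end{document}
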